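\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\by}{\bar{y}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\reg}{reg}

\title[Newton series and non-standard relations for MLV's]{Newton series and non-standard relations for multiple $L$-values}
\author{Claude}
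\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the quadratic relations of Kawashima and Tanaka for multiple $L$-values by removing the assumption that one of the two factors has level one. This gives new relations at every even level $r\ge4$. For every $r\ge2$ we then determine which families in the linear part of their relations follow from the extended double shuffle relations: only the combinations of derivation relations do. Thus, contrary to their expectation, the extended derivation relations are not consequences of the extended double shuffle relations, even together with the distribution relations and modulo products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Fix a positive integer $r$, called the level, and write $\mu_r$ for the group of $r$-th roots of unity. To positive integers $k_1,\dots,k_n$ and $s_1,\dots,s_n\in\mu_r$ with $(k_1,s_1)\ne(1,1)$, Arakawa and Kaneko \cite{AK} attached the multiple $L$-value (MLV)
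$$ L(\mathbf k;\mathbf s)=\lim_{m\to\infty}\sum_{m>m_1>\cdots>m_n>0}\frac{s_1^{m_1-m_2}\cdots s_{n-1}^{m_{n-1}-m_n}s_n^{m_n}}{m_1^{k_1}\cdots m_n^{k_n}}. $$

The basic relations among these numbers are the extended double shuffle relations (EDSR) of \cite{AK,R}, which contain the derivation relation. Adding the distribution relations, the relations of weight one, and the multiples of all of these, one obtains the standard relations of Zhao \cite{Z}. He found by computation that they are often incomplete, and obtained further relations at level four from the octahedral symmetry.

Kawashima and Tanaka \cite{KT} carried the Newton series method of \cite{K} over to MLV's. Their main theorem \cite[Theorem 3.12]{KT} is a quadratic relation attached to two words, one of level $r$ and the other of level one. From its linear part they deduced the extended derivation relation \cite[Theorem 4.14]{KT}. They expected on experimental grounds that the latter is contained in the EDSR, but could not prove it \cite[\S4.1]{KT}. The linear part was later used to study rooted tree maps \cite{TW,MTW}, and other approaches to the case of level one are found in \cite{Y,KXY}.

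In \S\ref{sec2} we remove the restriction on the second word. Theorem \ref{thmA} gives the quadratic relation for two words with complex parameters, and the only condition is that the parameters do not cross a branch cut. The tools are classical: we write the Newton series as a Mellin transform and apply Carlson's theorem.

In \S\ref{sec3} we construct explicit elements of Racinet's double shuffle Lie algebra \cite{R}. They show that the extension is a proper one. At every even level $r\ge4$, it contains a relation of weight three that does not follow from the standard relations and those of \cite{KT} together (Theorem \ref{thmB}).

In \S\ref{sec4} we compare the relations of \cite{KT} with the EDSR at every level $r\ge2$. The linear part consists of families $\K(q)$, indexed by the factor $q$ of level one. We prove that $\K(q)$ is contained in the EDSR if and only if $q$ lies in the harmonic ideal generated by the words of depth one, in which case $\K(q)$ consists of derivation relations. For any other $q$, the family does not even follow from the standard relations modulo products (Theorem \ref{thmC}). In particular, the relation given by the extended derivation $\widehat\partial_n^{(c)}$ is contained in the EDSR exactly when $n\le2$ or $c\in\{0,2\}$ (Corollary \ref{corD}). A counterexample to the expectation of \cite{KT} occurs in weight eight. The proof computes leading terms of Ihara brackets for the depth filtration, a technique used for other purposes in \cite{De}.

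We do not decide the corresponding question for $r=1$. There the linear part contains the duality formula \cite{K}, and it follows from the EDSR and duality together \cite[Theorem 6.7]{KY}. Whether the EDSR imply duality is Open problem 7.2 of \cite{B}.

The computational lemmata are proved in \S\ref{sec5}, with the help of a table in the Appendix.

\section{Newton Series}\label{sec2}

\subsection{Algebraic Setup}

\noindent For a subgroup $\Lambda\subset\C^\times$, let $\A_\Lambda=\Q\langle x,y_s\mid s\in\Lambda\rangle$, and let $\A^1_\Lambda$ be the subalgebra generated by the $z_{k,s}=x^{k-1}y_s$. The words of $\A^1_\Lambda$ that do not begin with $y_1$ are called admissible, and they span $\A^0_\Lambda$. A subscript $>0$ excludes constant terms. The weight of a word is its length, and its depth is the number of letters other than $x$. We put $\HH^1=\A^1_{\{1\}}$ and $z_k=z_{k,1}$.

The harmonic product $*$, with unit $1$, and the product $\dot*$ are defined by
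\begin{align*}
z_{k,s}w*z_{l,t}w'&=z_{k,s}(w*z_{l,t}w')+z_{l,t}(z_{k,s}w*w')+z_{k+l,st}(w*w'),\\
z_{k,s}w\mathbin{\dot*}z_{l,t}w'&=z_{k+l,st}(w*w').
\end{align*}
The linear map $M_s$ multiplies the first subscript of a word by $s$, and
$$\I(z_{k_1,s_1}\cdots z_{k_n,s_n})=z_{k_1,s_1}z_{k_2,s_1s_2}\cdots z_{k_n,s_1\cdots s_n}.$$

Let $\Li_w(t)$ be the iterated integral from $0$ to $t$ in which $x$ stands for $dt/t$ and $y_s$ for $s\,dt/(1-st)$, the leftmost letter being outermost. If $w$ is admissible and has no subscript in $(1,\infty)$, we put $\mathcal L(w)=\Li_w(1)$, integrating along $[0,1]$. For $s_i\in\mu_r$ we have $\mathcal L(z_{k_1,s_1}\cdots z_{k_n,s_n})=L(\mathbf k;\mathbf s)$.

For $W\in\A^0_{\Lambda,>0}$ and $j\ge1$, set
$$W^{[j]}=L_x^{-1}\I\bigl(\I^{-1}(W)\mathbin{\dot*}y_1^j\bigr),$$
where $L_x^{-1}$ deletes an initial $x$. Then $W^{[1]}=W$. If $W$ is a word, the words of $W^{[j]}$ are admissible and have the same set of subscripts as $W$. Multiplying nested sums shows that, if $\Li_W(t)=\sum_nc_nt^n$, then
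\begin{equation}\label{eq:Wj}
\Li_{W^{[j]}}(t)=\sum_nc_nt^n\sum_{n>n_1>\cdots>n_{j-1}>0}\frac1{n_1\cdots n_{j-1}}.
\end{equation}

Let $\alpha\in\C^\times$ and $w=z_{k_1,\beta_1}\cdots z_{k_n,\beta_n}$ with $n\ge1$. The parameters of the pair $(\alpha;w)$ are $\alpha_i=\alpha\beta_1\cdots\beta_i$ for $0\le i\le n$. We call the pair regular if they all lie in $\Omega=\C\setminus(-\infty,0]$. With the convention $y_0=0$, let $\tau$ be the algebra homomorphism with $\tau(x)=x+y_1$ and $\tau(y_\beta)=y_{1-\beta}-y_1$. For a regular pair, we define
$$\rho_\alpha(w)=(x+y_{1-\alpha})\,\tau\I M_\alpha(w),\qquad K_j(\alpha;w)=\mathcal L\bigl(\rho_\alpha(w)^{[j]}\bigr).$$
All notation depending on $w$ is extended linearly.

\subsection{A Functional Equation}

\noindent For a regular pair $(\alpha;w)$, consider the sequence
$$A_{\alpha,w}(m)=\alpha^m\sum_{m\ge m_1>\cdots>m_n>0}\frac{\beta_1^{m_1}\cdots\beta_n^{m_n}}{m_1^{k_1}\cdots m_n^{k_n}}\qquad(m\ge0).$$
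Its generating function is
$$f(v)=\sum_mA_{\alpha,w}(m)v^m=\frac{\Li_{\I M_\alpha(w)}(v)}{1-\alpha v},$$
which vanishes at $0$ and is holomorphic outside the rays $\alpha_i^{-1}[1,\infty)$. By induction on the weight, $f(v)=O(|v|^{-1}\log^N|v|)$ for some $N$, as $v\to\infty$ in any closed sector avoiding these rays. We may therefore define
$$F_{\alpha,w}(z)=-\frac{\sin\pi z}{\pi}\int_0^\infty f(-u)\,u^{-z-1}\,du\qquad(|\mathrm{Re}\,z|<1).$$

\begin{lem}\label{lem:growth}
Choose $\vartheta_\pm$ and $\varepsilon$ such that $-\pi<\vartheta_-<-\arg\alpha_i<\vartheta_+<\pi$ and $0<\varepsilon<|\alpha_i|^{-1}$ for all $i$. Then $F_{\alpha,w}$ is holomorphic for $\mathrm{Re}\,z>-1$, it equals $A_{\alpha,w}(m)$ at each integer $m\ge0$, and
$$F_{\alpha,w}(z)=O\Bigl(\varepsilon^{-\mathrm{Re}\,z}\max_\pm e^{\vartheta_\pm\mathrm{Im}\,z}\Bigr)\qquad(\mathrm{Re}\,z\ge0).$$
\end{lem}

\begin{proof}
Let $C$ be the contour that comes in along $\arg v=\vartheta_-$, follows $|v|=\varepsilon$ counterclockwise, and leaves along $\arg v=\vartheta_+$. The integral $\frac1{2\pi i}\int_Cf(v)v^{-z-1}dv$ is holomorphic for $\mathrm{Re}\,z>-1$ and satisfies the stated bound. Its value does not change when $\vartheta_\pm$ are moved to $\pm\pi$. After this move, the two rays cancel for $z=m$, and the circle gives $A_{\alpha,w}(m)$. For $|\mathrm{Re}\,z|<1$, letting $\varepsilon\to0$ gives $F_{\alpha,w}(z)$.
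\end{proof}

\begin{lem}\label{lem:taylor}
For $|z|<1$ we have $F_{\alpha,w}(z)=\sum_{j\ge1}K_j(\alpha;w)(-z)^j$.
\end{lem}

\begin{proof}
Put $W=\rho_\alpha(w)$ and $v=-u=t/(t-1)$. This substitution turns the forms
$$\frac{dv}v,\qquad\frac{\beta\,dv}{1-\beta v},\qquad\frac{dv}{v(1-\alpha v)}$$
into the forms attached to $\tau(x)$, $\tau(y_\beta)$ and $x+y_{1-\alpha}$. Hence
$$F_{\alpha,w}(z)=-\frac{\sin\pi z}\pi\int_0^1\Bigl(\frac{1-t}t\Bigr)^zd\Li_W(t).$$
Assume first that $|1-\alpha_i|<1$ for all $i$, and write $\Li_W(t)=\sum_nc_nt^n$. Then $c_n=O(n^{-2}\log^Nn)$ for some $N$. Termwise integration by the beta integral gives the Newton series
$$F_{\alpha,w}(z)=\sum_{n\ge1}nc_n(-1)^n\binom zn=-z\sum_{n\ge1}c_n\prod_{0<i<n}\Bigl(1-\frac zi\Bigr).$$
Expanding the product, which is legitimate for $|z|<1$, and using (\ref{eq:Wj}), we obtain the assertion in this case. Both $K_j(\alpha;w)$ and the Taylor coefficients of $F_{\alpha,w}$ are holomorphic functions of the parameters in $\Omega$, so the general case follows.
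\end{proof}

\begin{thm}\label{thmA}
Let $(\alpha;w)$ and $(\alpha';w')$ be regular pairs whose parameters satisfy $|\arg\alpha_i+\arg\alpha'_j|<\pi$ for all $i,j$. Then
$$F_{\alpha,w}(z)F_{\alpha',w'}(z)=F_{\alpha\alpha',w*w'}(z)\qquad(\mathrm{Re}\,z>-1).$$
Consequently, for every $m\ge1$,
$$\sum_{\substack{i+j=m\\ i,j\ge1}}K_i(\alpha;w)K_j(\alpha';w')=K_m(\alpha\alpha';w*w').$$
In particular, $\mathcal L(\rho_{\alpha\alpha'}(w*w'))=0$.
\end{thm}

\begin{proof}
For each word $w''$ of $w*w'$, the parameters of $(\alpha\alpha';w'')$ are among the $\alpha_i\alpha'_j$, so this pair is regular. The harmonic product rule gives $A_{\alpha,w}A_{\alpha',w'}=A_{\alpha\alpha',w*w'}$. Thus the difference of the two sides of the functional equation vanishes at all integers $m\ge0$.

By hypothesis, we can apply Lemma \ref{lem:growth} to the two factors with $|\vartheta_\pm+\vartheta'_\pm|<\pi$. The difference is therefore of exponential type in $\mathrm{Re}\,z\ge0$, and is $O(e^{\vartheta|z|})$ on the imaginary axis for some $\vartheta<\pi$. By Carlson's theorem \cite[\S5.8]{Ti}, such a function with zeros at all integers $m\ge0$ vanishes identically. Lemma \ref{lem:taylor} gives the remaining assertions.
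\end{proof}

\subsection{Relations for MLV's}

\noindent The hypothesis of Theorem \ref{thmA} holds whenever all parameters are of the form $1-s$ with $|s|\le1$ and $s\ne1$. So both factors may be built from MLV's of any level, and the right-hand side then consists of multiple polylogarithms with subscripts $1$ and $s+s'-ss'$. We record two cases in which only MLV's occur.

For $s\in\mu_r$, put $\delta(s)=1$ if $s\ne1$, and $\delta(1)=0$. Let $\varphi$ be the involutive automorphism of $\A_{\mu_r}$ with $\varphi(x)=x+y_1$ and $\varphi(y_s)=\delta(s)y_s-y_1$, and set
$$\kappa_s(w)=(x+\delta(s)y_s)\,\varphi\I M_s(w).$$
Take $\alpha'=1$ and $w'=q\in\HH^1_{>0}$, and let every $\alpha_i$ be of the form $1-\delta(s)s$. Since the harmonic product with $q$ only copies parameters, Theorem \ref{thmA} becomes \cite[Theorem 3.12]{KT}. Its linear part, the case $m=1$, says that $\mathcal L$ vanishes on
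$$\K(q)=\mathrm{span}_\Q\{\kappa_s(w*q)\mid s\in\mu_r,\ w\in\A^1_{\mu_r,>0}\}.$$

The second case comes from the identity $(1-s)(1+s)=1-s^2$.

\begin{cor}\label{cor:even}
Let $r$ be even and $s\in\mu_r\setminus\{\pm1\}$. If all $\alpha_i\in\{1,1-s\}$ and all $\alpha'_j\in\{1,1+s\}$, then Theorem \ref{thmA} gives relations among MLV's of level $r$. In particular, $\mathcal L(R_s)=0$ for
$$R_s=(x+y_{-s})(x+y_{s^2}-y_1)(y_s-y_1).$$
\end{cor}

\begin{proof}
Only the subscripts $1,s,-s,s^2$ occur. For the last assertion, take $(\alpha;w)=(1;y_{1-s})$ and $(\alpha';w')=(1+s;y_{1/(1+s)})$. Then $\I M_{1+s}(w*w')=(y_{1-s^2}+y_1+x)y_{1-s}$, so $\rho_{1+s}(w*w')=R_s$.
\end{proof}

\section{Double Shuffle}\label{sec3}

\subsection{Standard Relations}

\noindent From now on we write $\A$ for $\A_{\mu_r}$. Let $\sh$ be the shuffle product, and let $\reg:\A^1\to\A^0$ be the $\sh$-homomorphism that is the identity on $\A^0$ and kills $y_1$. The EDSR form the space
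$$\E=\mathrm{span}_\Q\{\reg(\I(w_1*w_0)-\I(w_1)\sh\I(w_0))\mid w_1\in\A^1,\ w_0\in\A^0\}.$$
For $d\mid r$, let $J_d:\A_{\mu_{r/d}}\to\A$ be the algebra homomorphism with $J_d(x)=dx$ and $J_d(y_t)=\sum_{s^d=t}y_s$. We denote by $\St\subset\A^0$ the span of
\begin{itemize}
\item[(i)] the space $\E$;
\item[(ii)] the elements $\reg(J_d(w)-w)$, for $d\mid r$ and $w\in\A^1_{\mu_{r/d}}$;
\item[(iii)] all elements of weight one, and all products $w\sh w'$ with $w,w'\in\A^0_{>0}$.
\end{itemize}
Modulo (iii), the elements (ii) are the regularized distribution relations. Hence the graded space $\St$ contains all standard relations of \cite{Z}, and a relation outside $\St$ does not follow from them even modulo products.

\subsection{Solutions of the Double Shuffle Equations}

\noindent We regard $\psi\in\A\otimes\R$ as a linear form on $\A$, writing $(\psi|w)$ for the coefficient of $w$. Let $\psi^s$ be obtained from $\psi$ by multiplying all subscripts by $s$. Let $d_\psi$ be the derivation with $d_\psi(x)=0$ and $d_\psi(y_s)=[y_s,\psi^s]$. The Ihara bracket
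$$\langle\psi_1,\psi_2\rangle=d_{\psi_1}(\psi_2)-d_{\psi_2}(\psi_1)+[\psi_1,\psi_2]$$
satisfies $d_{\langle\psi_1,\psi_2\rangle}=[d_{\psi_1},d_{\psi_2}]$ and $\langle y_1,\psi\rangle=0$.

Let $\fd_r$ be the real span of the homogeneous Lie polynomials $\psi$ such that $(\psi|x)=(\psi|y_1)=(\psi|xy_1)=0$, $(\psi|y_s)=(\psi|y_{1/s})$, and
\begin{equation}\label{eq:harm}
(\psi|\I(w*w'))+\frac{(-1)^{n-1}}n(\psi|x^{n-1}y_1)\,(w*w'|y_1^n)=0\qquad(w,w'\in\A^1_{>0}),
\end{equation}
where $n$ is the weight of $\psi$. This is Racinet's $\mathfrak{dmr}_0$, and it is closed under the Ihara bracket \cite[Proposition 4.A]{R}.

For $d\mid r$, let $p_d$ and $i_d$ be the transposes of $J_d$ and of the inclusion $\A_{\mu_{r/d}}\subset\A$. Thus $p_d$ substitutes $x\mapsto dx$ and $y_s\mapsto y_{s^d}$, while $i_d$ kills the letters $y_s$ with $s\notin\mu_{r/d}$. The definitions show that both maps preserve the Ihara bracket.

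\begin{lem}\label{lem:kill}
Let $Y\in\fd_r$ be homogeneous of weight $n\ge2$. Then $Y$ vanishes on $\E$. If $p_dY=i_dY$ for all $d\mid r$, then $Y$ vanishes on $\St$.
\end{lem}

\begin{proof}
A Lie polynomial vanishes on shuffle products of elements without constant term. Hence $Y$ kills (iii), and $(Y|\reg w)=(Y|w)$. For $w_0\in\A^0_{>0}$, the word $y_1^n$ does not occur in $w_1*w_0$, so (\ref{eq:harm}) shows that $Y$ kills $\E$. Finally, $(Y|J_d(w)-w)=(p_dY-i_dY|w)$.
\end{proof}

At level one we write $y=y_1$. Let $\fg$ be the real span of the $\psi(x,-y)$, for homogeneous $\psi$ in Drinfeld's Lie algebra $\mathfrak{grt}_1$. We use three facts.
\begin{itemize}
\item[(G1)] The space $\fg$ is a graded Lie subalgebra of $\fd_1$ \cite[\S5]{D}, \cite{F}.
\item[(G2)] For every even $N\ge2$, there is $\sigma_{N+1}\in\fg$ of weight $N+1$ whose part of depth one is $\ad_x^N(y)$ \cite[\S6]{D}.
\item[(G3)] Every $\psi\in\fg$ satisfies $[y,\psi(x,y)]+[x-y,\psi(x,x-y)]=0$ \cite[\S5]{D}.
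\end{itemize}
By (\ref{eq:harm}), $\sigma_3=[x,[x,y]]+[[x,y],y]$.

\begin{lem}\label{lem:sol}
\textup{(i)} Let $\psi\in\fg$ have weight $n$ and no term of depth one. Then $X_\psi=\psi(x,\sum_{s\in\mu_r}y_s)$ lies in $\fd_r$, and $p_dX_\psi=d^n\,i_dX_\psi$.

\textup{(ii)} Let $r\ge3$, $k\ge1$ and $g_s=\mathrm{Im}\sum_{j\ge1}s^j/j^k$, with $g_1=0$. Then
$$P_k=\sum_sg_s[x,y_s]+\frac12\sum_{s,t}(g_s-g_t+g_{s/t})\,y_sy_t$$
lies in $\fd_r$, and $p_dP_k=d^{2-k}\,i_dP_k$.

\textup{(iii)} Let $r=2$, $y=y_1$ and $\by=y_{-1}$. Then
\begin{align*}
P={}&8[x,[x,y]]-6[x,[x,\by]]+8[[x,y],y]+8[[x,y],\by]\\
&-13[[x,\by],y]+[[x,\by],\by]-7[[\by,y],y]+[\by,[\by,y]]
\end{align*}
lies in $\fd_2$, and $p_2P=i_2P=8\sigma_3$.
\end{lem}

\noindent This is proved in \S\ref{sec5}.

\subsection{A Relation of Weight Three}

\noindent Consider the ideal
$$\fa=\sum_{k\ge1}z_k*\HH^1$$
of $(\HH^1,*)$. Let $\partial_n$ be the derivations of \cite{AK}. We have $\partial_n\kappa_s(w)=-\kappa_s(z_n*w)$ by \cite[Proposition 4.13]{KT}, and the derivation relations lie in $\E$ by \cite{AK}. Therefore
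\begin{equation}\label{eq:easy}
q\in\fa\ \Longrightarrow\ \K(q)\subset\sum_n\partial_n(\A^0_{\ge2})\subset\E,
\end{equation}
where $\A^0_{\ge2}$ is spanned by the admissible words of weight at least two.

\begin{thm}\label{thmB}
Let $r\ge4$ be even and $s\in\mu_r\setminus\{\pm1\}$. Then $R_s\notin\St+\sum_q\K(q)$.
\end{thm}

\noindent The remaining relations of \cite[Theorem 3.12]{KT} have weight at least four, so they cannot contribute to $R_s$ either.

\begin{proof}
In weight three only $\K(z_1)$ contributes to the sum, and it lies in $\E$ by (\ref{eq:easy}). So it suffices to show that $R_s\notin\St$.

For $u=e^{2\pi i\vartheta}\in\mu_r$ with $0<\vartheta<1$, put
$$g_u=\tfrac12-\vartheta,\qquad\eta_u=\vartheta^2-\vartheta+\tfrac16,$$
and let $g_1=\eta_1=0$. Then $Q=P_1/\pi$ is the polynomial of Lemma \ref{lem:sol} (ii) formed with this $g$, and $p_dQ=d\,i_dQ$. The element $T=\sum_u\eta_uy_u$ lies in $\fd_r$. By the multiplication formula for the second Bernoulli polynomial, $p_dT-d^{-1}i_dT\in\R y_1$. Hence $Y=\langle T,Q\rangle$ satisfies $p_dY=i_dY$, and so vanishes on $\St$.

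In the following formula we denote $y_u$ by $u$ and $x$ by $0$. We write $Q(u,u')$ for the coefficient of a word of two letters, and we omit a term if the subscript of its factor $\eta$ involves $0$. The definition of the bracket gives
\begin{align*}
(Y|u_1u_2u_3)={}&\eta_{u_1}\{Q(u_2,u_3)-Q(u_2/u_1,u_3/u_1)\}\\
&-\eta_{u_3}\{Q(u_1,u_2)-Q(u_1/u_3,u_2/u_3)\}\\
&+\eta_{u_2/u_1}\{Q(u_1,u_3)-Q(u_2,u_3)\}\\
&+\eta_{u_3/u_2}\{Q(u_1,u_2)-Q(u_1,u_3)\}.
\end{align*}
Since $g_{1/u}=-g_u$ and $\eta_{1/u}=\eta_u$, the four lines take on $R_s$ the values
\begin{gather*}
\eta_{-s}(g_s-g_{-s}),\qquad\eta_s(g_s+g_{-s}-\tfrac12g_{s^2}),\\
\eta_{-s}(\tfrac12g_{s^2}-g_s),\qquad(\eta_s-\eta_{s^2})(\tfrac12g_{s^2}-g_{-s}).
\end{gather*}
Their sum is
$$(Y|R_s)=\eta_sg_s+(\eta_{-s}-\eta_{s^2})(\tfrac12g_{s^2}-g_{-s}).$$
It changes sign under $s\mapsto1/s$. For $s=e^{2\pi i\vartheta}$ with $0<\vartheta<1/2$, it equals $\frac1{48}(1-2\vartheta)(1-6\vartheta+24\vartheta^2)$, which is positive.
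\end{proof}

\section{Extended Derivation}\label{sec4}

\noindent In this section $r\ge2$ and $\zeta=\exp(2\pi i/r)$. We evaluate iterated brackets of the elements of Lemma \ref{lem:sol} on $\K(q)$.

\subsection{Definitions and Properties}

\noindent Let $\varpi:\A\otimes\R\to\R\langle x,a,b\rangle$ be the algebra homomorphism with
$$\varpi(x)=x,\qquad\varpi(y_\zeta)=a,\qquad\varpi(y_1)=x-a-b,$$
and $\varpi(y_s)=0$ for the other $s$. Transposing $\varphi$, we find
\begin{equation}\label{eq:transp}
(\psi|\varphi(U))=(\varpi\psi|U)\qquad(U\in\Q\langle x,y_\zeta,y_1\rangle),
\end{equation}
where on the right $y_\zeta$ is read as $a$ and $y_1$ as $b$. Accordingly, $z_l$ will also denote $x^{l-1}b$.

The derivation $d_\psi$ preserves the kernel of $\varpi$. It induces a derivation $D_\psi$ of $\R\langle x,a,b\rangle$, and $\psi\mapsto D_\psi$ is a Lie homomorphism. We have
\begin{equation}\label{eq:D}
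D_\psi x=0,\qquad D_\psi a=[a,\varpi(\psi^\zeta)],\qquad D_\psi(a+b)=-[x-a-b,\varpi\psi].
\end{equation}
We say that a derivation has order $e$ if it raises the depth by at least $e$. Its component that raises the depth by exactly $e$ is then called its leading term; this may be zero.

Suppose that $\psi$ is a homogeneous Lie polynomial of weight at least two, and that $D_\psi$ has order $e$ with leading term $\overline D$. The centralizer of $x$ is $\R[x]$, and $\varpi\psi$ contains no power of $x$. Hence the last identity in (\ref{eq:D}) shows that $\varpi\psi$ has no term of depth at most $e$, and that
\begin{equation}\label{eq:lead}
(\varpi\psi|W)=-(\overline D(a+b)|xW)
\end{equation}
for every word $W$ of depth $e+1$ that does not end in $x$.

\begin{lem}\label{lem:lead}
\textup{(i)} Let $\psi\in\fg$ be homogeneous, with all terms of depth at least $e\ge2$, and let $\psi_e$ be its part of depth $e$. Then $\varpi X_\psi$ does not involve $a$ and has no term of depth at most $e$. The derivation $D_{X_\psi}$ has order $e$, and its leading term kills $a$ and sends $b$ to $[b,\psi_e(x,b)]$.

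\textup{(ii)} For $\psi=P_k$ $(r\ge3)$ or $\psi=P$ $(r=2)$, the derivation $D_\psi$ has order $1$. Its leading term $D_0$ is given by
$$D_0a=[a,\ad_x^\ell(\gamma_0a+\gamma b)],\qquad D_0b=[b,\ad_x^\ell(\gamma_0b+(-1)^\ell\gamma a)],$$
where $(\ell,\gamma_0,\gamma)$ is $(1,0,g_\zeta)$ for $P_k$ and $(2,8,7)$ for $P$. In both cases $\gamma\ne0$.
\end{lem}

\noindent This is proved in \S\ref{sec5}.

For even $N\ge2$, let $E_N$ be the derivation that kills $x$ and $a$ and sends $b$ to $[b,\ad_x^N(b)]$. Let $\xi_N$ be the linear form on the span of the $z_l$ with
$$\xi_N(z_l)=(-1)^l\binom N{l-1}.$$
Products of such forms are taken in the tensor algebra, so that $\xi_{N_1}\cdots\xi_{N_e}$ takes the value $\prod_i\xi_{N_i}(z_{l_i})$ on $z_{l_1}\cdots z_{l_e}$.

\begin{lem}\label{lem:coef}
Let $m=l_1+\cdots+l_e$, let $N_1,\dots,N_e>m-e$, and put $n=\sum_i(N_i+1)$. Then
$$\bigl(E_{N_1}\cdots E_{N_e}(b)\,\big|\,x^{n-m}b\,z_{l_1}\cdots z_{l_e}\bigr)=\xi_{N_1}(z_{l_1})\cdots\xi_{N_e}(z_{l_e}).$$
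\end{lem}

\begin{proof}
The target word has $m-e$ letters $x$ to the right of its first $b$. The derivation $E_N$ replaces one letter $b$ by $b\,\ad_x^N(b)-\ad_x^N(b)\,b$. It never lowers the number of letters $x$ to the right of the first $b$. It raises that number by $N$, unless it acts on the first $b$ through the second term. Thus each $E_{N_i}$ must act in this way, by
$$x^hb\,W\longmapsto\sum_l\xi_{N_i}(z_l)\,x^{h+N_i-l+1}b\,z_lW.$$
The formula follows.
\end{proof}

\begin{lem}\label{lem:alg}
Let $V$ be a finite-dimensional vector space, and let $\Xi$ be a spanning set of $V^*$. Suppose that $\bar q\in V^{\otimes e}$, with $e\ge1$, does not lie in the ideal generated by $V$ in the shuffle algebra $T(V)$. Then some product of Lie monomials in elements of $\Xi$, each of length at least two, is non-zero on $\bar q$.
\end{lem}

\begin{proof}
Let $\mathfrak f$ be the free Lie algebra on $V^*$, so that $U(\mathfrak f)$ is the graded dual of $T(V)$. The products in question span the positive part of $U([\mathfrak f,\mathfrak f])$. This Hopf subalgebra vanishes on $V$, hence on the ideal generated by $V$. The shuffle algebra is the polynomial algebra on the Lyndon words \cite[Chapter 6]{Re}, so the quotient by the ideal is the polynomial algebra on the Lyndon words of length at least two. By the Poincar\'e--Birkhoff--Witt theorem, this quotient has the same graded dimension as $U([\mathfrak f,\mathfrak f])$. Therefore $U([\mathfrak f,\mathfrak f])$ is the full annihilator of the ideal.
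\end{proof}

\subsection{The Linear Part and the EDSR}

\noindent Let $B$ be a Lie monomial in symbols indexed by even integers $N\ge2$. We write $B(\xi)$, $B(E)$ and $B(\sigma)$ for its values at the $\xi_N$, the $E_N$ and the $\sigma_{N+1}$, using the Ihara bracket in the last case. We put $\ell=1$ for $r\ge3$ and $\ell=2$ for $r=2$, as in Lemma \ref{lem:lead}.

\begin{prop}\label{prop:key}
Let $q\in\HH^1$ be homogeneous of weight $m$. Let $e$ be the largest depth of its words, and $\bar q$ its part of depth $e$. Let $B_1,\dots,B_j$ $(j\ge1)$ be Lie monomials of length at least two and of total length $e$, whose indices $N_1,\dots,N_e$ are even and exceed $m-e$. Suppose that $B_1(\xi)\cdots B_j(\xi)$ is non-zero on $\bar q$. Then, with $n=\sum_i(N_i+1)$ and $k=n-m+\ell$,
$$\kappa_\zeta(z_{k,\zeta^{-1}}*q)\notin\St.$$
\end{prop}

\begin{proof}
We first construct a linear form that vanishes on $\St$. Let $e_i$ be the length of $B_i$. The element $\psi_i=B_i(\sigma)\in\fg$ has only terms of depth at least $e_i\ge2$, so $X_i=X_{\psi_i}$ lies in $\fd_r$. The weights of the $\psi_i$ add up to $n$. Put
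$$Y_0=\langle X_1,\langle X_2,\dots,\langle X_j,Q\rangle\cdots\rangle\rangle\in\fd_r,$$
where $Q=P_{n+2}$ if $r\ge3$, and $Q=P$ if $r=2$.

If $r\ge3$, then $p_dQ=d^{-n}i_dQ$. Hence $Y=Y_0$ satisfies $p_dY=i_dY$ for all $d\mid r$. If $r=2$, let $\psi'=\langle\psi_1,\dots,\langle\psi_j,8\sigma_3\rangle\cdots\rangle\in\fg$. It has weight $n+3$, and its terms have depth at least $e+1$. We have $i_2Y_0=\psi'$ and $p_2Y_0=2^n\psi'$, so
$$Y=Y_0-\frac{2^n-1}{2^{n+3}-1}\,X_{\psi'}$$
satisfies $p_2Y=i_2Y$. In both cases, $Y$ vanishes on $\St$ by Lemma \ref{lem:kill}.

Next we reduce the evaluation of $Y$ to one coefficient. By Lemma \ref{lem:lead} (i) and (G2), the derivation $D_{X_i}$ has order $e_i$ and leading term $\Delta_i=B_i(E)$. Thus $D_{Y_0}$ has order $e+1$ and leading term
$$\overline D=[\Delta_1,[\Delta_2,\dots,[\Delta_j,D_0]\cdots]].$$
Every word of $\overline D(a+b)$ contains at most one $a$. Indeed, the $\Delta_i$ kill $x$ and $a$, so $\overline Da=\Delta_1\cdots\Delta_jD_0a$, and $\Delta_j$ removes the part of $D_0a$ with two letters $a$. In $\overline Db$, the letter $a$ can only be created by the single application of $D_0$, to a word in $x$ and $b$.

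Since $\varphi$ fixes $x+y_\zeta$, we have $\kappa_\zeta(z_{k,\zeta^{-1}}*q)=\varphi(U)$ with
$$U=(x+y_\zeta)\,\I M_\zeta(z_{k,\zeta^{-1}}*q).$$
In each word of $\I M_\zeta(z_{k,\zeta^{-1}}*q)$, the subscript is $\zeta$ before the factor that involves $z_{k,\zeta^{-1}}$, and it is $1$ from that factor on. So the words of $U$ have depth at most $e+2$, and those of depth $e+2$ begin with $a$. The part of depth $e+2$ with no further $a$ is $a\,z_k\bar q$. By Lemma \ref{lem:lead} (i), the term $X_{\psi'}$ present for $r=2$ contributes nothing. Hence (\ref{eq:transp}) and (\ref{eq:lead}) give
\begin{equation}\label{eq:eval}
(Y|\varphi(U))=-\bigl(\overline D(a+b)\,\big|\,x\,a\,x^{k-1}b\,\bar q\bigr).
\end{equation}

Finally we compute this coefficient. Expanding the commutators, we see that $\overline D$ is the sum of $\Delta_1\cdots\Delta_jD_0$ and of terms $\pm\Delta'D_0\Delta''$. Here $\Delta'$ and $\Delta''$ are products of some of the $\Delta_i$, and $\Delta''$ is non-empty. We claim that these further terms do not contribute to (\ref{eq:eval}).

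In a word whose only $a$ precedes every $b$, call a letter $x$ outer if it does not lie between $a$ and the first $b$. The target words in (\ref{eq:eval}) have $m-e+1$ outer letters. We have $\Delta''a=0$, and every word of $\Delta''b$ has at least $2(m-e+1)$ letters $x$. To produce from it a word in which $a$ precedes every $b$, the derivation $D_0$ must replace the first $b$ by a term of $\ad_x^\ell(a)\,b$. All the former letters $x$ then become outer. The $\Delta_i$ do not change whether $a$ precedes every $b$, and they do not lower the number of outer letters. This proves the claim.

The only word of $D_0(a+b)$ that begins with $xa$ and contains $b$ is $x\,a\,x^{\ell-1}b$, and its coefficient is $\ell\gamma$. No other word can give a target word under the $\Delta_i$. Since $k-\ell=n-m$, Lemma \ref{lem:coef} yields
\begin{align*}
(Y|\varphi(U))&=-\ell\gamma\,\bigl(\Delta_1\cdots\Delta_j(b)\,\big|\,x^{n-m}b\,\bar q\bigr)\\
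&=-\ell\gamma\,\bigl(B_1(\xi)\cdots B_j(\xi)\bigr)(\bar q)\ne0.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thmC}
Let $r\ge2$ and $q\in\HH^1_{>0}$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $q\in\fa$;
\item[(b)] $\K(q)\subset\sum_n\partial_n(\A^0_{\ge2})$;
\item[(c)] $\K(q)\subset\E$;
\item[(d)] $\K(q)\subset\St$.
\end{itemize}
\end{thm}

\begin{proof}
By (\ref{eq:easy}) we have (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Suppose that $q\notin\fa$. Since $\fa$ and $\St$ are graded, we may assume that $q$ is homogeneous, say of weight $m$. By (\ref{eq:easy}), we may also change $q$ by an element of $\fa$ of the same weight. We do this so that the largest depth $e$ of its words is as small as possible.

Let $V$ be the span of $z_1,\dots,z_m$, and let $\bar q\in V^{\otimes e}$ be the part of $q$ of depth $e$. If $\bar q$ were a sum of products of $z_l$ and $u_l$ in the shuffle algebra $T(V)$, then $q-\sum_lz_l*u_l$ would have smaller depth. So $\bar q$ satisfies the hypothesis of Lemma \ref{lem:alg}.

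The polynomials $\binom N{l-1}$ in $N$ are linearly independent. Hence the $\xi_N$ with even $N>m$ span $V^*$. Lemma \ref{lem:alg} now supplies monomials $B_1,\dots,B_j$ to which Proposition \ref{prop:key} applies, and (d) fails.
\end{proof}

\subsection{On the Extended Derivation Relation}

\noindent We recall the operators of \cite[\S4]{KT}. Let $\partial_1$ and $H$ be the derivations of $\A$ with
$$\partial_1x=xy_1,\qquad\partial_1y_s=-xy_s+y_sy_1-y_sy_s,$$
and $H(u)=u$ for every letter $u$. For $c\in\Q$, the linear map $\widehat\theta^{(c)}$ sends a letter $u$ to $\frac12(u(x+y_1)+(x+y_1)u)$ and satisfies
$$\widehat\theta^{(c)}(ww')=\widehat\theta^{(c)}(w)w'+w\widehat\theta^{(c)}(w')+cH(w)\partial_1(w').$$
Then $\widehat\partial_n^{(c)}=\ad(\widehat\theta^{(c)})^{n-1}(\partial_1)/(n-1)!$. The operator $\partial_n^{(c)}$ is defined in the same way, with last term $c\,\partial_1(w)H(w')$. Both reduce to $\partial_n$ for $c=0$.

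By \cite[Proposition 4.13]{KT}, there is $\widehat q_n^{(c)}\in\HH^1$ of weight $n$, independent of $r$ and $s$, such that
\begin{equation}\label{eq:KT}
\widehat\partial_n^{(c)}\kappa_s(w)=\kappa_s(\widehat q_n^{(c)}*w)\qquad(w\in\A^1).
\end{equation}
By \cite[Proposition 4.17]{KT} and its proof, $\partial_n^{(c)}-\widehat\partial_n^{(-c)}$ is a polynomial without linear terms in the $\widehat\partial_i^{(-c)}$ with $i<n$. So $\partial_n^{(c)}$ satisfies (\ref{eq:KT}) with an element $q_n^{(c)}$, and $q_n^{(c)}-\widehat q_n^{(-c)}$ is a sum of harmonic products of the $\widehat q_i^{(-c)}$ with $i<n$.

\begin{lem}\label{lem:qn}
We have $q_n^{(c)}\in\fa$ if and only if $n\le2$ or $c\in\{0,-2\}$. The same condition is equivalent to $\widehat q_n^{(-c)}\in\fa$.
\end{lem}

\noindent This is proved in \S\ref{sec5}.

\begin{cor}\label{corD}
Let $r\ge2$, $n\ge1$ and $c\in\Q$. If $n\le2$ or $c\in\{0,2\}$, then $\widehat\partial_n^{(c)}(\A^0_{\ge2})\subset\E$. In all other cases $\widehat\partial_n^{(c)}(\A^0_{\ge2})\not\subset\St$. The same holds for $\partial_n^{(c)}$, with $\{0,-2\}$ in place of $\{0,2\}$.
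\end{cor}

\begin{proof}
We have $\A^0_{\ge2}=\sum_s\kappa_s(\A^1_{>0})$. So the two images are $\K(\widehat q_n^{(c)})$ and $\K(q_n^{(c)})$ by (\ref{eq:KT}). Apply Theorem \ref{thmC} and Lemma \ref{lem:qn}.
\end{proof}

The failure can be seen on explicit elements of small weight.

\begin{prop}\label{prop:ex}
Let $r\ge2$ and $c\notin\{0,2\}$, and put
$$G_i=\widehat\partial_3^{(c)}\bigl((x+y_\zeta)(x+y_1)^iy_1\bigr),$$
which has weight $i+5$. Then $G_3\notin\E$. Moreover, $G_5\notin\St$ if $r\ge3$, and $G_6\notin\St$ if $r=2$.
\end{prop}

\begin{proof}
In weight three, $\HH^1/\fa$ is spanned by $z_2z_1$. By (\ref{eq:KT}), (\ref{eq:easy}) and Lemma \ref{lem:qn}, the element $G_i$ is congruent modulo $\E$ to a non-zero multiple of $\kappa_\zeta(z_{i+1,\zeta^{-1}}*z_2z_1)$. We have $[\xi_2,\xi_4](z_2z_1)=2$. So Proposition \ref{prop:key} applies with $m=3$, $e=2$ and $n=8$, and gives the last two assertions.

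For the first, let $X=X_\psi$ with $\psi=\langle\sigma_3,\sigma_5\rangle$. It vanishes on $\E$, and $\varpi X$ does not involve $a$ and has no term of depth less than three. By (\ref{eq:transp}), (\ref{eq:lead}) and Lemma \ref{lem:coef},
\begin{align*}
(X|\kappa_\zeta(z_{4,\zeta^{-1}}*z_2z_1))&=(\varpi X|z_5z_2z_1+z_7z_1)\\
&=-\bigl([E_2,E_4](b)\,\big|\,x^5b\,z_2z_1\bigr)=-2.\qedhere
\end{align*}
\end{proof}

For $r=2$, the weights $8$ and $11$ are those in which the computations of \cite{BBV} first require the doubling relations and the generalized doubling relations, respectively.

\section{Proofs of Lemmata}\label{sec5}

\begin{proof}[Proof of Lemma \ref{lem:sol}]
(i) Let $w\mapsto w^\flat$ replace every $y_s$ by $y$. Then $(X_\psi|w)=(\psi|w^\flat)$ and $\I(w*w')^\flat=w^\flat*w'^\flat$. Since $\psi$ has no term of depth one, the second term of (\ref{eq:harm}) vanishes for both $\psi$ and $X_\psi$. So (\ref{eq:harm}) for $\psi$ implies (\ref{eq:harm}) for $X_\psi$. The map $p_d$ multiplies both arguments of $\psi$ by $d$, in comparison with $i_d$. This gives the factor $d^n$.

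(ii) Since $g_{1/s}=-g_s$, the coefficient of $y_sy_t$ is antisymmetric, and $P_k$ is a Lie polynomial. On $\I(y_s*y_t)=y_sy_{st}+y_ty_{st}+xy_{st}$ it takes the value
$$\tfrac12(g_s-g_{st}-g_t)+\tfrac12(g_t-g_{st}-g_s)+g_{st}=0.$$
Thus $P_k\in\fd_r$. The polynomial $p_dP_k$ is $d$ times the polynomial of level $r/d$ formed with the function $u\mapsto\sum_{s^d=u}g_s=d^{1-k}g_u$.

(iii) In weight three, (\ref{eq:harm}) consists of the twelve equations
$$(P|y_sxy_{st}+xy_ty_{st}+x^2y_{st})=0,$$
$$\bigl(P\,\big|\,(y_sy_{st}+y_ty_{st}+y_ty_{tu}+xy_{st}+y_tx)\,y_{stu}\bigr)=
\begin{cases}-8&\text{if }s=t=u=1,\\0&\text{otherwise,}\end{cases}$$
with $s,t,u\in\{\pm1\}$. They are read off from the table in the Appendix. Clearly $i_2P=8\sigma_3$, and
$$p_2P=4(8-6)[x,[x,y]]+2(8+8-13+1)[[x,y],y]=8\sigma_3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lead}]
(i) Since $\varpi(\sum_sy_s)=x-b$, the image $\chi=\varpi X_\psi$ equals $\psi(x,x-b)$. By (G3),
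$$[x-b,\chi]=-[b,\psi(x,b)].$$
The right-hand side has only terms of depth at least $e+1$, and the part of $\chi$ of lowest depth does not commute with $x$. So $\chi$ has only terms of depth at least $e+1$. As $X_\psi^s=X_\psi$ for all $s$, we have $D_{X_\psi}a=[a,\chi]$ and $D_{X_\psi}(x-b)=[x-b,\chi]$. Thus $D_{X_\psi}b=[b,\psi(x,b)]$, and the assertion follows.

(ii) For $u\ne1$, setting all letters except $x,y_1,y_u$ equal to zero turns $P_k$ into $g_u[x-y_1,y_u]$. Taking $u=\zeta$ and $u=\zeta^{-1}$, we obtain
$$\varpi P_k=-g_\zeta[a,b],\qquad\varpi(P_k^\zeta)=g_\zeta[x-a,b].$$
By (\ref{eq:D}), $D_0a=g_\zeta[a,[x,b]]$ and $D_0(a+b)=g_\zeta[x,[a,b]]$, so $D_0b=-g_\zeta[b,[x,a]]$. For $r\ge3$,
$$g_\zeta=\frac{\sin(2\pi/r)}{(k-1)!}\int_0^\infty\frac{t^{k-1}e^{-t}}{|1-\zeta e^{-t}|^2}\,dt>0.$$

For $r=2$, we substitute $y=x-a-b$ and $\by=a$ in $P$ and in $P^\zeta$. This gives
\begin{align*}
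\varpi P&=8[[x,a],a]+8[[x,b],b]+7[[x,a],b]+7[[x,b],a]+(\text{depth }3),\\
\varpi(P^\zeta)&=\ad_x^2(8a+7b)+(\text{depth}\ge2).
\end{align*}
By (\ref{eq:D}), $D_0a=[a,\ad_x^2(8a+7b)]$ and
$$D_0(a+b)=[a,\ad_x^2(8a+7b)]+[b,\ad_x^2(8b+7a)].\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:qn}]
We use the formula of Kaneko, Murahara and Murakami \cite[\S\S2--3]{KMM}, whose words are written in the opposite order. It states that
$$q_n^{(c)}=-\frac{\Theta^{n-1}(z_1)}{(n-1)!},$$
where $\Theta$ is a derivation of $(\HH^1,*)$ given by
\begin{align*}
\Theta(z_{k_1}\cdots z_{k_p})={}&\sum_{i=1}^p\bigl(k_i-c(k_{i+1}+\cdots+k_p)\bigr)z_{k_1}\cdots z_{k_i+1}\cdots z_{k_p}\\
&-c\sum_{i=1}^p(k_i+\cdots+k_p)\,z_{k_1}\cdots z_{k_{i-1}}z_1z_{k_i}\cdots z_{k_p}.
\end{align*}

The ideal $\fa$ contains all elements of weight one or two. For $c=0$ we have $q_n^{(c)}=-z_n$. For $c=-2$ we have $\Theta(z_1)=z_1*z_1$, so $-q_n^{(c)}$ is the $n$-th harmonic power of $z_1$. In these cases $q_i^{(c)}\in\fa$ for all $i\le n$, and then $\widehat q_n^{(-c)}\in\fa$ by induction.

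For $n\ge3$, let $\lambda_n$ be the linear form on $\HH^1$ with
$$\lambda_n(z_1^{n-2-i}z_2z_1^i)=(-1)^i\binom{n-2}i$$
that vanishes on all other words. It is an iterated commutator, for the convolution product, of the infinitesimal characters $z_1^*$ and $z_2^*-\frac12(z_1z_1)^*$ of the harmonic Hopf algebra. So it kills all harmonic products of elements of $\HH^1_{>0}$. It also kills $z_n$, and hence $\fa$. In particular, $\lambda_n(q_n^{(c)})=\lambda_n(\widehat q_n^{(-c)})$.

Let $n\ge4$. The form $\lambda_n\Theta$ kills harmonic products, and it is supported on $z_1^{n-1}$ and the words $z_1^iz_2z_1^{n-3-i}$. Evaluating it on $z_1*z_1^iz_2z_1^{n-4-i}$ and on $z_1*z_1^{n-2}$ shows that it is a multiple of $\lambda_{n-1}$. Its value on $z_1^{n-3}z_2$ is $-c(2+3+\cdots+(n-1))$. Therefore
$$\lambda_n\Theta=-\frac{c(n-2)(n+1)}2\,\lambda_{n-1}.$$
Finally,
$$\Theta^2(z_1)=2z_3-3c\,z_1z_2-c(1-c)z_2z_1+3c^2z_1^3,$$
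so $\lambda_3(\Theta^2z_1)=-c(c+2)$. Hence $\lambda_n(q_n^{(c)})\ne0$ for all $n\ge3$ and $c\notin\{0,-2\}$.
\end{proof}

\section*{Appendix: Table}

The table lists the coefficients of the element $P$ of Lemma \ref{lem:sol} (iii) on the words that do not end in $x$. The coefficients of $y^3$ and $\by^3$ are zero.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$w$ & $xxy$ & $xx\by$ & $xyy$ & $xy\by$ & $x\by y$ & $x\by\by$ & $yxy$ & $yx\by$\\
\hline
$(P|w)$ & $8$ & $-6$ & $8$ & $8$ & $-13$ & $1$ & $-16$ & $5$\\
\hline\hline
$w$ & $\by xy$ & $\by x\by$ & $yy\by$ & $y\by y$ & $\by yy$ & $y\by\by$ & $\by y\by$ & $\by\by y$\\
\hline
$(P|w)$ & $5$ & $-2$ & $-7$ & $14$ & $-7$ & $1$ & $-2$ & $1$\\
\hline
\end{tabular}
\end{center}

\end{document}
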